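# A short proof of the classification of cellular, quasi-hereditary and Koszul zigzag algebras

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ehrig and Tubbenhauer determined which zigzag algebras, with or without vertex conditions, are cellular, relative cellular, quasi-hereditary or Koszul. We derive the whole classification, over any field, from two short lemmas. The first shows that syzygies preserve a weighted dimension inequality. The second uses the heads and socles of cell modules to orient the graph as a directed path or cycle.

## 1. Introduction

Let $k$ be a field and $\Gamma$ a finite connected simple graph with vertex set $V$. Write $i\sim j$ for adjacency, and fix a possibly empty subset $C\subseteq V$. The *zigzag algebra with vertex condition at $C$* is the graded algebra $A=A_0\oplus A_1\oplus A_2$ with basis

$$e_i\ \ (i\in V),\qquad a_{ij}\ \ (i\sim j),\qquad x_i\ \ (i\notin C)$$

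in degrees $0,1,2$. The $e_i$ are orthogonal idempotents with sum $1$, and

$$a_{ij}=e_ia_{ij}e_j,\qquad x_i=e_ix_ie_i,\qquad a_{ij}a_{ji}=x_i\ \text{ for } i\notin C.$$

All other products of two basis elements of positive degree are zero. For $C=\emptyset$ this is the usual zigzag algebra [HK]. In general it is the quotient of that algebra by the elements $x_c$, $c\in C$.

Call $(\Gamma,C)$

- a *line* if $\Gamma$ is a path (finite type A, possibly one vertex) and $C$ is empty or consists of one end vertex;
- a *circle* if $\Gamma$ is a cycle (affine type A) and $C=\emptyset$.

The following statement combines all six main theorems of [ET1].

**Theorem.**

1. *$A$ is cellular if and only if $(\Gamma,C)$ is a line.*
2. *$A$ is relative cellular if and only if $(\Gamma,C)$ is a line or a circle.*
3. *$A$ is quasi-hereditary if and only if $(\Gamma,C)$ is a line and $C\ne\emptyset$.*
4. *$A$ is Koszul if and only if $C\neq\emptyset$ or $\Gamma$ is not a Dynkin graph of type ADE.*

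*In (1) and (2) the cell data can be chosen graded.*

### Previous proofs

Ariki, Kase, Miyamoto and Wada [AKMW, §3] proved (1) for $C=\emptyset$ over algebraically closed fields of characteristic other than $2$. The only treatment of (1)–(3) in full that I know is [ET1]. It uses tables of Cartan determinants, truncation to subgraphs, and case-by-case factorizations of Cartan matrices.

For $C=\emptyset$, part (4) goes back to Martínez-Villa [MV]. See also [BBK] for Dynkin graphs, [D] for graphs containing a cycle, and [H] for a recent approach through Auslander–Reiten theory. The "if" direction for every $C$ follows by Koszul duality from Etingof and Eu's theorem on modified partial preprojective algebras [EE]. Their proof uses free products, the Golod–Shafarevich inequality and, for affine graphs, the McKay correspondence.

The shortest earlier route I know for $C=\emptyset$ is Benson's method [B], which combines Perron–Frobenius theory with the indecomposability of syzygies over a self-injective algebra. When $C\ne\emptyset$, syzygies of simple modules can decompose. Ehrig and Tubbenhauer treat that case with noncommutative Chebyshev polynomials and inclusion–exclusion on paths.

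### What is new

The contribution is the proof, specifically Lemmas 1 and 2.

- **Lemma 1** proves Koszulity for all $C$ by one dimension estimate. It needs no Koszul duality, self-injectivity, indecomposability or positivity theorem for matrix polynomials. Imposing an inequality on all quotients is an idea borrowed from King's stability conditions [K].
- **Lemma 2** replaces all the case analysis in (1)–(3). It needs no determinants, eigenvalues or forbidden subgraphs. Socles of particular cell modules were compared in [AKMW, §2] and [ET1]. Here we compare all heads and socles at once.

The remaining ingredients are known: reciprocity (Lemma 3), the constructions in §4, and the Chebyshev recursion, of which we need only a scalar form. We prove these too.

Besides basic facts on projective modules, we quote only the following classical result.

**Perron–Frobenius and Smith** ([S]; [BH, §§2.2, 3.1.1]). *There are real numbers $\rho\geq0$ and $w_i>0$ with $\sum_{j\sim i}w_j=\rho w_i$ for all $i\in V$. One has $\rho<2$ if and only if $\Gamma$ is of type ADE.*

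### Notation

Modules are finite-dimensional left modules. The projective module $P_i=Ae_i$ has a basis consisting of $e_i$, the $a_{ji}$ with $j\sim i$, and $x_i$ if $i\notin C$. Its head is the one-dimensional simple module $L_i$. The relation $a_{ij}a_{ji}=x_i$ gives

$$\operatorname{soc}P_i=kx_i\cong L_i\qquad(i\notin C).\tag{1.1}$$

*Reversal* is the anti-automorphism of $A$ that fixes the $e_i$ and $x_i$ and exchanges $a_{ij}$ with $a_{ji}$.

## 2. Koszulity

The algebra $A$ is *Koszul* if each $L_i$, placed in degree $0$, has a *linear* resolution. This means a graded projective resolution $\cdots\to Q^1\to Q^0\to L_i\to0$ with $Q^t$ generated in degree $t$.

Given positive weights $(w_i)_{i\in V}$, put $|W|=\sum_i w_i\dim e_iW$ for an $A_0$-module $W$. This is additive on exact sequences and positive on nonzero modules.

Call a graded $A$-module $M$ *top-heavy in degree $d$* if $M=M_d\oplus M_{d+1}$ and

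$$|N_d|\ge |N_{d+1}|\quad\text{for every graded quotient $N$ of $M$.}$$

Taking $N=M/AM_d$ shows that such an $M$ is generated in degree $d$. So the projective module $P=A\otimes_{A_0}M_d$ maps onto $M$.

**Lemma 1.** *Suppose that*

$$\sum_{j\sim i}w_j\ge 2w_i\qquad\text{for all } i\notin C.\tag{2.1}$$

*If $M$ is top-heavy in degree $d$, then $K=\ker(P\to M)$ is top-heavy in degree $d+1$.*

*Proof.* We may take $d=0$. Then $K=K_1\oplus K_2$ and $K_2=P_2$. The central element $x=\sum_{i\notin C}x_i$ maps $P_0$ onto $P_2$. (In this proof, numerical subscripts denote degrees.) Given a graded submodule $U\subseteq K$, put

$$W=\{p\in P_0: xp\in U\},\qquad Q=P/AW\cong A\otimes_{A_0}(P_0/W).$$

For $c\in C$ we have $xe_c=0$, so $e_cP_0\subseteq W$. Hence $Q$ is a direct sum of modules $Ae_i$ with $i\notin C$. By (1.1) and (2.1),

$$\operatorname{soc}Q=Q_2,\qquad |Q_2|=|Q_0|,\qquad |Q_1|\ge2|Q_0|.$$

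Since $(AW)_2=xW=U_2$, we have $Q_2=K_2/U_2$. The image of $U$ in $Q$ therefore meets the socle trivially, so it is zero.

We thus get a map $K/U\to Q$. Its cokernel $N=P/(K+AW)$ is a quotient of $M$ with $N_0=Q_0$. As $M$ is top-heavy, $|N_1|\le|Q_0|$. Therefore

$$|K_1/U_1|\ \ge\ |Q_1|-|N_1|\ \ge\ 2|Q_0|-|Q_0|\ =\ |Q_2|\ =\ |K_2/U_2|.\qquad\blacksquare$$

**Proof of part (4).** If $C\ne\emptyset$, take $w_i=2^{-\operatorname{dist}(i,C)}$. Each $i\notin C$ has a neighbour of weight $2w_i$, so (2.1) holds. If $C=\emptyset$ and $\Gamma$ is not of type ADE, the Perron–Frobenius weights satisfy (2.1).

In both cases $L_i$ is top-heavy in degree $0$. By Lemma 1, its $t$-th syzygy is top-heavy in degree $t$, hence generated in degree $t$. So $A$ is Koszul.

Now let $C=\emptyset$ and let $\Gamma$ be of type ADE. Use the Perron–Frobenius weights and write $\rho=2\cos\theta$ with $0<\theta\le\pi/2$. Suppose that $L_i$ has a linear resolution $Q^\bullet$. Put $Q^{-1}=0$ and $\beta_t=|Q^t_t|$. The components of $Q^t$ in degrees $t,t+1,t+2$ have weights $\beta_t,\rho\beta_t,\beta_t$. For $t\ge1$, the degree $t$ part of the resolution is the exact sequence

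$$0\to Q^t_t\to Q^{t-1}_t\to Q^{t-2}_t\to0.$$

Thus $\beta_t=\rho\beta_{t-1}-\beta_{t-2}$, with $\beta_{-1}=0$ and $\beta_0>0$. Hence

$$\beta_t=\beta_0\,\frac{\sin((t+1)\theta)}{\sin\theta}.$$

Choosing $t$ with $\pi<(t+1)\theta<2\pi$ gives $\beta_t<0$, a contradiction. $\blacksquare$

## 3. Necessity in parts (1)–(3)

A *reciprocal system* is a finite family $(\Delta_\lambda)_{\lambda\in X}$ of nonzero modules, together with a filtration of each $P_i$ whose factors are labelled by elements of $X$, such that:

- a factor labelled $\lambda$ is isomorphic to $\Delta_\lambda$;
- the label $\lambda$ occurs in $P_i$ exactly $d_{\lambda i}:=\dim e_i\Delta_\lambda$ times.

The system is *ordered* if $X$ has a total order in which the labels of each filtration weakly increase from bottom to top.

**Lemma 2.** *If $A$ has a reciprocal system, then $(\Gamma,C)$ is a line or a circle. If the system is ordered, then $(\Gamma,C)$ is a line.*

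*Proof.* The filtrations give

$$\dim e_jAe_i=\sum_\lambda d_{\lambda i}d_{\lambda j}.\tag{3.1}$$

For $j=i$, the left side is $1$ if $i\in C$ and $2$ otherwise. So $P_i$ has one factor if $i\in C$, and two factors with distinct labels otherwise. Let $t(i)$ be its top label and, for $i\notin C$, let $b(i)$ be its bottom label.

The quotient $\Delta_{t(i)}$ of $P_i$ has head $L_i$. By (1.1), the submodule $\Delta_{b(i)}$ has socle $L_i$. Hence both maps

$$t:V\to X,\qquad b:V\setminus C\to X$$

are injective.

If $i\sim j$, then $P_i$ and $P_j$ share a label by (3.1). By injectivity it cannot be $t(i)=t(j)$ or $b(i)=b(j)$. So each edge can be oriented $i\to j$ in such a way that

$$j\notin C\quad\text{and}\quad t(i)=b(j).$$

By injectivity again, each vertex has at most one incoming and at most one outgoing edge. Being connected, $\Gamma$ is a directed path or a directed cycle. Vertices of $C$ have no incoming edge, so $(\Gamma,C)$ is a line or a circle.

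In the ordered case, $i\to j$ implies $t(i)=b(j)<t(j)$, which excludes a directed cycle. $\blacksquare$

To apply this, we recall the definitions. A *relative cell datum* [ET2] consists of:

- a basis $c^\lambda_{ST}$ of $A$, where $\lambda\in X$ and $S,T$ range over a nonempty finite set $I_\lambda$, such that $(c^\lambda_{ST})^*=c^\lambda_{TS}$ defines a linear anti-automorphism $*$;
- a set $E$ of nonzero orthogonal idempotents fixed by $*$, and a partial order $<_\varepsilon$ on $X$ for each $\varepsilon\in E$;
- an element $\varepsilon_S\in E$ for each $S\in I_\lambda$, with $\varepsilon_Sc^\lambda_{ST}=c^\lambda_{ST}$.

Let $A(<_\varepsilon\lambda)$ be the span of the $c^\mu_{ST}$ with $\mu<_\varepsilon\lambda$, and define $A(\le_\varepsilon\lambda)$ likewise. For all $\varepsilon\in E$ and $a\in A$ one requires

$$\varepsilon A\varepsilon\, c^\lambda_{ST}\subseteq A(\le_\varepsilon\lambda),\tag{3.2}$$

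$$a\,c^\lambda_{ST}\in\sum_{S'\in I_\lambda}r_a(S',S)\,c^\lambda_{S'T}+A(<_{\varepsilon_T}\lambda)\,\varepsilon_T,\tag{3.3}$$

with scalars $r_a(S',S)$ independent of $T$. The *cell module* $\Delta_\lambda$ has basis $I_\lambda$ and action $aS=\sum r_a(S',S)S'$. The algebra is *relative cellular* if it has such a datum, and *cellular* [GL] if it has one with $E=\{1\}$. We do not assume that $*$ is reversal or that it respects the grading.

The algebra is *quasi-hereditary* [CPS] if it has a chain of ideals $0=J_0\subsetneq\dots\subsetneq J_m=A$ in which each $J=J_s/J_{s-1}$ is a *heredity ideal* of $B=A/J_{s-1}$. This means that $J$ is a projective left $B$-module, $J^2=J$, and $J(\operatorname{rad}B)J=0$.

The next lemma is the usual reciprocity law of [GL, ET2, CPS].

**Lemma 3.** *If $A$ is relative cellular, it has a reciprocal system. If $A$ is cellular or quasi-hereditary, it has an ordered one. In the quasi-hereditary case, moreover, $C\neq\emptyset$.*

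*Proof. (Relative) cellular case.* The sum of the elements of $E$ fixes every basis element, so it equals $1$. Hence $P_i\cong Af$ for some $\varepsilon\in E$ and some primitive idempotent $f\in\varepsilon A\varepsilon$. Number $X$ as $1,2,\dots$ compatibly with $<_\varepsilon$. Let $R_\lambda$ be the span of the $c^\mu_{ST}$ with $\mu\le\lambda$ in this numbering.

The space $R_\lambda\varepsilon$ is spanned by those basis elements of $R_\lambda$ with $\varepsilon_T=\varepsilon$. It is a left ideal by (3.3), and a right $\varepsilon A\varepsilon$-module by the image of (3.2) under $*$. By (3.3), there is an isomorphism of left modules

$$R_\lambda\varepsilon/R_{\lambda-1}\varepsilon\cong\Delta_\lambda\otimes_k\varepsilon\Delta_\lambda,\qquad c^\lambda_{ST}\mapsto S\otimes T.$$

By the image of (3.3) under $*$, right multiplication by $f$ becomes $1\otimes f^*$. So the submodules $R_\lambda f$ filter $Af$, and the $\lambda$-th quotient is a direct sum of $\dim f^*\Delta_\lambda$ copies of $\Delta_\lambda$.

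Let $\mu$ be least with $f\in R_\mu$. Then $Af=R_\mu f\ne R_{\mu-1}f$, so $\Delta_\mu$ is a quotient of $Af$. Every $R_\lambda$ is $*$-stable, so the same argument applies to $f^*\in\varepsilon A\varepsilon$ with the same $\mu$. The indecomposable projectives $Af$ and $Af^*$ thus have a common nonzero quotient, and so are isomorphic. Hence

$$\dim f^*\Delta_\lambda=\dim\operatorname{Hom}_A(P_i,\Delta_\lambda)=d_{\lambda i}.$$

If $E=\{1\}$, one numbering serves for all $i$, and the system is ordered.

*Quasi-hereditary case.* An idempotent ideal in a quotient of $A$ is generated by the $e_i$ it contains: modulo these it lies in the radical, so it is both nilpotent and idempotent. By induction, each $J_s$ is generated by vertex idempotents, and so is stable under reversal. In particular $J_1$ contains some $e_i$. Then $e_i(\operatorname{rad}A)e_i=0$, so $i\in C$.

Put $F_s=\{\lambda\in V:e_\lambda\in J_s\setminus J_{s-1}\}$, and totally order $X=V$ so that $F_1<F_2<\cdots$. Fix $s$, let $B$ and $J$ be as in the definition, and put $\Delta_\lambda=Be_\lambda$ for $\lambda\in F_s$.

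The $B$-module $J_se_i/J_{s-1}e_i=Je_i$ is projective and is generated by the spaces $e_\lambda Be_i$ with $\lambda\in F_s$. So it is a direct sum of copies of these $\Delta_\lambda$. For $\lambda,\mu\in F_s$, the condition $J(\operatorname{rad}B)J=0$ gives $\dim e_\mu\Delta_\lambda=\delta_{\lambda\mu}$. The multiplicity of $\Delta_\lambda$ is therefore

$$\dim e_\lambda Je_i=\dim e_\lambda Be_i=\dim e_iBe_\lambda=d_{\lambda i},$$

where the middle equality uses reversal. $\blacksquare$

Lemmas 2 and 3 prove the "only if" statements in (1)–(3).

## 4. Sufficiency in parts (1)–(3)

For a line, number the vertices consecutively $1,\dots,n$ so that $C\subseteq\{1\}$. For a circle, number them consecutively by $\mathbb Z/n$, where $n\ge3$. For each pair of consecutive vertices $\lambda,\lambda+1$, define a cell by

$$I_\lambda=\{\lambda,\lambda+1\},\qquad
(c^\lambda_{ST})=\begin{pmatrix}e_\lambda&a_{\lambda,\lambda+1}\\ a_{\lambda+1,\lambda}&x_{\lambda+1}\end{pmatrix}.$$

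For a line, add the one-element cell $c^n_{nn}=e_n$ and, if $C=\emptyset$, the one-element cell $c^0_{11}=x_1$.

These cells partition the basis of $A$, reversal transposes each of them, and $c^\lambda_{ST}\in e_SAe_T$. In $I_\lambda$, give the index $\lambda$ degree $0$ and the index $\lambda+1$ degree $1$. Then $\deg c^\lambda_{ST}=\deg S+\deg T$, as required of a graded cell datum.

Condition (3.3) is clear for $a=e_i$. The only nonzero products of a positive-degree basis element with an element of cell $\lambda$ are the following, whenever the terms exist:

$$a_{\lambda+1,\lambda}\cdot e_\lambda=a_{\lambda+1,\lambda},\qquad a_{\lambda+1,\lambda}\cdot a_{\lambda,\lambda+1}=x_{\lambda+1},$$

$$a_{\lambda-1,\lambda}\cdot e_\lambda=a_{\lambda-1,\lambda},\qquad x_\lambda\cdot e_\lambda=x_\lambda,\qquad a_{\lambda,\lambda+1}\cdot a_{\lambda+1,\lambda}=x_\lambda.$$

The first two carry the first row of the cell to the second, independently of the column. The other three have $T=\lambda$ and land in cell $\lambda-1$. So (3.3) holds provided that $\lambda-1<_{\varepsilon_\lambda}\lambda$.

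- **Line.** Take $E=\{1\}$ and the usual order on the labels. Then (3.2) follows from (3.3), so $A$ is cellular.
- **Circle.** Take $E=\{e_i:i\in V\}$ and $\varepsilon_S=e_S$. Let $<_{e_i}$ have the single strict relation $i-1<_{e_i}i$. The algebra $e_iAe_i$ is spanned by $e_i$ and $x_i$. The element $x_i$ kills every basis element except $e_i$, which it sends into cell $i-1$. This gives (3.2), so $A$ is relative cellular.

Finally, consider a line with $C=\{1\}$. If $n=1$, then $A=k$ is quasi-hereditary. If $n>1$, the idempotent ideal

$$J=Ae_1A=\langle e_1,a_{21}\rangle\oplus\langle a_{12},x_2\rangle\cong Ae_1\oplus Ae_1$$

is projective. Since $e_1(\operatorname{rad}A)e_1=0$, it is a heredity ideal. The quotient $A/J$ is the algebra of the path $2,\dots,n$ with vertex condition at $\{2\}$. By induction, $A$ is quasi-hereditary.

This completes the proof of the Theorem. $\blacksquare$

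**Remark.** In the arXiv version of [ET1], three graphs on four vertices, including $K_4$, are excluded from relative cellularity because their adjacency matrices $G$ have eigenvalue $-1$. That does not contradict positive semidefiniteness of the Cartan matrix $2\,\mathrm{Id}+G$, whose eigenvalues for $K_4$ are $5,1,1,1$. Lemma 2 covers these graphs along with all the others.

## References

[AKMW] S. Ariki, R. Kase, K. Miyamoto, K. Wada, *Self-injective cellular algebras of polynomial growth representation type*, arXiv:1705.08048.

[B] D. J. Benson, *Resolutions over symmetric algebras with radical cube zero*, J. Algebra 320 (2008), 48–56.

[BBK] S. Brenner, M. C. R. Butler, A. D. King, *Periodic algebras which are almost Koszul*, Algebr. Represent. Theory 5 (2002), 331–367.

[BH] A. E. Brouwer, W. H. Haemers, *Spectra of Graphs*, Springer, 2012.

[CPS] E. Cline, B. Parshall, L. Scott, *Finite-dimensional algebras and highest weight categories*, J. Reine Angew. Math. 391 (1988), 85–99.

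[D] B. Dubsky, *Koszulity of some path categories*, arXiv:1502.06226.

[EE] P. Etingof, C.-H. Eu, *Koszulity and the Hilbert series of preprojective algebras*, arXiv:math/0512287.

[ET1] M. Ehrig, D. Tubbenhauer, *Algebraic properties of zigzag algebras*, Comm. Algebra 48 (2020), 11–36; arXiv:1807.11173.

[ET2] M. Ehrig, D. Tubbenhauer, *Relative cellular algebras*, arXiv:1710.02851.

[GL] J. J. Graham, G. I. Lehrer, *Cellular algebras*, Invent. Math. 123 (1996), 1–34.

[H] A. Hubery, *On the global dimension and Koszul property of preprojective algebras*, arXiv:2509.21448.

[HK] R. S. Huerfano, M. Khovanov, *A category for the adjoint representation*, J. Algebra 246 (2001), 514–542.

[K] A. D. King, *Moduli of representations of finite-dimensional algebras*, Quart. J. Math. Oxford 45 (1994), 515–530.

[MV] R. Martínez-Villa, *Applications of Koszul algebras: the preprojective algebra*, CMS Conf. Proc. 18 (1996), 487–504.

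[S] J. H. Smith, *Some properties of the spectrum of a graph*, in Combinatorial Structures and their Applications, Gordon and Breach, 1970, 403–406.
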